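\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\gap}{\vspace{12pt}}
\numberwithin{equation}{section}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
\LARGE
Three Generations, $SU(3)\times SU(2)\times U(1)$,\\
Higgs, and Gravity\\
from\\
$Spin(8)$ on $S^2\times S^2$\\
\vspace{0.8cm}
\large
{\bf Abstract}
\end{center}

The eight-dimensional action
\[
\int F\wedge\star F+\overline{\psi}\not\!\!D\,\psi ,
\]
with gauge group $Spin(8)$ and half-spinor fermions, was proposed in
hep-th/9402003 as an origin of the standard model. The reduction given there
does not work. Here abelian factors and Einstein gravity are added, and the
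reduction is made by compactification.

\gap

Suppose that one half-spinor yields one generation, and that a scalar can
couple this generation to itself. Among closed, simply connected, homogeneous
backgrounds, this forces the internal space to be $S^2\times S^2$ and fixes
the $Spin(8)$ flux.

On that background, cancellation of local anomalies makes the net number of
generations a multiple of three, whatever other spin-$\frac12$ fermions and
Green--Schwarz fields are present.

\gap

The value three is attained. A $Spin^c(8)\times U(1)$ theory, with local
anomalies cancelled, has an exact Minkowski solution whose massless fermions
are three generations and nothing else. Its massless gauge bosons are those of
the Pati--Salam group. The lowest modes of its scalars give masses to all
three generations and, for a range of couplings, a tree-level potential that
selects $(SU(3)\times SU(2)\times U(1))/\mathbf{Z}_6$.
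\end{titlepage}

\section{Introduction}

Smith \cite{Smith} begins with the eight-dimensional $Spin(8)$ action
\[
\int F\wedge\star F+\overline{\psi}\not\!\!D\,\psi
\]
and proposes that, in four dimensions, its 28 gauge bosons become a $U(4)$
responsible for gravity and twelve more forming
$SU(3)\times SU(2)\times U(1)$. In his model a half-spinor carries one
generation, and the Higgs lies in the block of the even Clifford algebra that
belongs to this half-spinor.

The splitting of the gauge bosons is not valid (Section 2.3). The two
statements about fermions and the Higgs, however, turn out to be very
restrictive. This paper keeps them, together with eight dimensions and
$Spin(8)$, and allows $U(1)$ factors and internal isometries. There are three
results.

\gap

{\bf A.} Among closed, simply connected, homogeneous backgrounds, the two
statements determine the internal space and the $Spin(8)$ flux.

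{\bf B.} On that background, local anomaly cancellation forces the net number
of generations to be divisible by three.

{\bf C.} An explicit theory has a solution of its field equations, including
Einstein's, with exactly three generations of massless fermions, and has the
Higgs fields needed to reach the standard model.

\gap

Since \cite{Smith}, work on Clifford algebras and triality has produced
correct standard model representations. Furey and Hughes \cite{FH} find two
generations in a triality triple and a third by a factorization of its vector
part. Gresnigt \cite{G1} finds three generations and a Higgs sector in the
complex $Cl(10)$. Baez and Schwahn \cite{BS} obtain the gauge group from the
exceptional Jordan algebra. These constructions are algebraic, and the review
\cite{G2} lists a dynamical account of the gauge and matter sectors as an open
problem for its framework. Result C gives an action and a solution of it.

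Among Kaluza--Klein constructions, Dolan and Nash \cite{DN} obtain one
generation from $\CP^2\times\CP^3$, and Krasnov \cite{Kr} obtains the fermions
of one generation from a non-compact internal space of dimension eight.
Eight-dimensional coset reductions to $SO(10)$ are listed in \cite{JK}. The
closest construction known to me is that of Randjbar-Daemi and Rubakov
\cite{RR}. They combine a self-dual non-abelian flux with an anti-self-dual
abelian flux on $S^2\times S^2$ to obtain Yukawa couplings, and the same
pattern occurs here. Their model is a toy model of leptons, without dynamical
gravity, in which the weak $SU(2)$ is not an isometry.

The idea that anomalies count generations is also not new. In the 331 models
\cite{331} it works for a chosen pattern of multiplets. Dobrescu and Poppitz
\cite{DP} obtain a multiple of three from a six-dimensional global anomaly,
provided that the generations have identical six-dimensional chiralities;
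without that proviso they find a solution with two. A four-dimensional
topological approach is given in \cite{WWY}. Result B fixes the background
instead of the matter, and holds for every fermion representation.

\gap

The remaining sections are:

\gap

2. $Spin(8)$ and its Zero Modes

3. One Half-spinor, One Generation

4. The Pfaffian and Three Generations

5. $Spin^c(8)\times U(1)$ and Dimensional Reduction

\gap

{\bf The standard tools used below come from these sources:}

Monopole compactification, with a weak $SU(2)$ coming from the rotations of a
sphere, is due to Randjbar-Daemi, Salam and Strathdee \cite{RSS}. Chirality in
Kaluza--Klein theory is treated by Witten \cite{W1}, and monopole harmonics by
Wu and Yang \cite{WY}.

Anomaly polynomials are computed in \cite{AW}. The Green--Schwarz mechanism is
in \cite{GS}, and its version with several two-forms in \cite{Sag}. Its
consistency condition on a compactification, and the masses it gives to
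abelian gauge bosons, are in \cite{W2}.

The group $SU(4)\times SU(2)\times SU(2)$ and its breaking are due to Pati and
Salam \cite{PS}.

\section{$Spin(8)$ and its Zero Modes}

\subsection{Half-spinors and $U(4)$}

Representations are taken over $\C$. In coordinates $x_1,\dots,x_4$ on a
Cartan subalgebra, the vector representation $V$ has weights $\pm x_j$. The
half-spinor $S^+$ has weights $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$ with an
even number of minus signs, and $S^-$ has those with an odd number. Every
representation of $Spin(8)$ is real.

The generator $J=(0,0,0,2)$ has centralizer $u(4)$. With the eigenvalue of $J$
as subscript,
\[
S^+=4_{1}\oplus\bar4_{-1},\qquad
\Lambda^2V=(15\oplus1)_0\oplus6_2\oplus6_{-2}.
\]
The $+$ block of the even Clifford algebra is
\[
S^+\otimes S^+=\Lambda^0V\oplus\Lambda^2V\oplus\Lambda^4_+V=1\oplus28\oplus35,
\]
where the 28 is the antisymmetric part. Its diagram under $u(4)$ is
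\[
\begin{array}{|c||c|c|}
\hline
 & 4_1 & \bar4_{-1}\\
\hline\hline
4_1 & (6\oplus10)_2 & (1\oplus15)_0\\
\hline
\bar4_{-1} & (1\oplus15)_0 & (6\oplus\overline{10})_{-2}\\
\hline
\end{array}
\]

\subsection{Backgrounds and Line Bundles}

Let the gauge group $K$ be compact and connected, with Lie algebra the sum of
$spin(8)$ and any number of copies of $u(1)$. Spacetime is
$\mathbf{R}^{1,3}\times X$. A {\it background} is a closed connected oriented
Riemannian four-manifold $X$ with a $K$-connection.

A {\it symmetry} is an infinitesimal bundle automorphism that preserves the
connection and covers a Killing field. It is {\it vertical} if that Killing
field is zero, and it is then a parallel section of the adjoint bundle. The
background is {\it homogeneous} if its symmetries act transitively on $X$.

Conjugation reverses chirality in signature $(1,7)$, so all Weyl fermions can
be given the same chirality. A Weyl fermion with gauge bundle $E$ has
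left-handed zero modes $\ker D^+$ and right-handed zero modes $\ker D^-$, where
$D$ is the twisted Dirac operator on $X$. Written as left-handed fields, its
massless spectrum is
\[
Z=\ker D^+\oplus\overline{\ker D^-}.
\]
If $X$ is not spin, only the product of the spinor bundle with $E$ need exist
globally, and ``line bundle'' is understood in the same sense.

With $y$ equal to six times the hypercharge, one generation is the
representation
\[
\Gamma=(3,2)_1\oplus(\bar3,1)_{-4}\oplus(\bar3,1)_2
\oplus(1,2)_{-3}\oplus(1,1)_6\oplus(1,1)_0
\]
of $su(3)\oplus su(2)\oplus u(1)$.

\gap

The following standard facts concern line bundles with invariant curvature.

(L1) On the round $S^4$ the curvature vanishes. By the Lichnerowicz formula
there are no zero modes.

(L2) On $\CP^2$ the zero modes are $H^*(\mathcal{O}(k))$ for some $k$. Since
$H^1=0$, their chirality is the same for all $k$. Their number is
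$(k+1)(k+2)/2$, which is never 2.

(L3) On $S^2\times S^2$, let $L(m,n)$ have flux $(m,n)$ through the two
spheres. If $mn=0$ there are no zero modes. Otherwise they form the
irreducible representation of $SU(2)_L\times SU(2)_R$ of dimensions
$(|m|,|n|)$. Their chiralities on the two spheres are
$(\operatorname{sgn}m,\operatorname{sgn}n)$, so they are left-handed for $mn>0$
and right-handed for $mn<0$.

(L4) On a sphere of radius $r$ with flux $m$, the scalar Laplacian has
eigenvalues $(j(j+1)-m^2/4)/r^2$, with spin $j=|m|/2,|m|/2+1,\dots$.

\subsection{$Spin(8)$ Alone}

Two known obstructions show what must be added to the model of \cite{Smith}.

First, a nontrivial real eight-dimensional representation of $su(3)$ is either
the adjoint or $3\oplus\bar3\oplus1\oplus1$. The centralizers in $so(8)$ are
$0$ and $u(1)\oplus u(1)$. Hence $spin(8)$ contains no $su(3)\oplus su(2)$.
The twelve generators $6_2\oplus6_{-2}$ outside $u(4)$ are not even a
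subalgebra, since their brackets lie in $u(4)$.

Second, the half-spin bundles of a four-manifold are quaternionic. If $E$ is
real, then $\ker D^+$ and $\ker D^-$ each carry an antilinear bijection
commuting with all symmetries, so $Z$ is self-conjugate \cite{W1}.

\gap

{\bf A chiral standard model therefore needs both an isometry of $X$ and an
abelian factor in $K$.}

\section{One Half-spinor, One Generation}

Consider a Weyl fermion $\psi$ in $S^+$, with any abelian charges. Assume:

\gap

(H1) The background is simply connected and homogeneous. Its symmetries
contain a copy of $su(3)\oplus su(2)\oplus u(1)$ under which the spectrum of
$\psi$ is $\Gamma$.

(H2) The Lorentz scalar $\psi^{T}C\psi$, with its two gauge indices left free,
does not vanish identically on the zero modes.

\gap

Here $C$ is the charge conjugation matrix. Every non-derivative Yukawa
coupling between copies of $\psi$ is a contraction of this bilinear. Thus (H2)
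says that a Higgs field in the block $S^+\otimes S^+$ can give the generation
a mass.

A compact connected Lie group acting effectively and transitively on a closed
simply connected four-manifold is $SO(5)$, $SU(3)/\mathbf{Z}_3$ or
$SO(3)\times SO(3)$, with isotropy group $SO(4)$, $U(2)$ or $T^2$ \cite{Oh}.
So $X$ is the round $S^4$, the Fubini--Study $\CP^2$, or a product of round
spheres.

The bundle $E$ of $\psi$ has rank eight. It carries a parallel nondegenerate
symmetric form $\beta$ with values in a line bundle. Since $su(3)$ is simple,
either it acts faithfully on $X$ or it is vertical.

\subsection{Color as an Isometry}

Suppose that $su(3)$ acts faithfully on $X$. Then $X=\CP^2$. The algebra
$su(2)\oplus u(1)$ commutes with all Killing fields, so it is vertical. Write
$E=\bigoplus E_\rho\otimes\rho$ over its irreducible representations $\rho$.

The six multiplets of $\Gamma$ have six different values of $|y|$, so they
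come from six different $\rho$. The dimensions of these add up to
$2+1+1+2+1+1=8$. Hence each $E_\rho$ is a line bundle, with $SU(3)$-invariant
curvature.

By (L2) all zero modes have the same chirality. Up to an overall sign, the
eigenvalues of $y$ on a fiber of $E$ are therefore
\[
1,\ 1,\ -4,\ 2,\ -3,\ -3,\ 6,\ 0 .
\]
The eigenvalues of an element of $so(8)\oplus u(1)$ are symmetric about their
mean. These have mean zero and are not symmetric. So this case does not occur.

\subsection{Color inside $Spin(8)$}

Now $su(3)$ is vertical. The fiber of $E$ is self-conjugate under it and
contains a triplet, so it is $3\oplus\bar3\oplus1\oplus1$. The form $\beta$
pairs $3$ with $\bar3$, and has two null lines in the plane of singlets. The
holonomy group is connected and cannot exchange those lines. Thus
\begin{equation}\label{split}
E=(3\otimes L_1)\oplus(\bar3\otimes L_2)\oplus L_3\oplus L_4,
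\qquad L_1\otimes L_2\cong L_3\otimes L_4 ,
\end{equation}
with parallel line bundles $L_i$. A connected group of symmetries preserves
the finite set of their curvatures at each point, and so preserves each
curvature. Therefore (L1)--(L3) apply.

The algebra $su(2)\oplus u(1)$ preserves each $L_i$. If $su(2)$ were vertical,
it would act trivially on line bundles and there would be no doublets. If $y$
were vertical, it would be constant on $L_1$ and on $L_2$, whereas the quarks
have three values of $|y|$. So $su(2)\oplus u(1)$ acts faithfully on $X$.

By (L1), $X$ is not $S^4$. On $\CP^2$ all zero modes have one chirality, so
the quark doublet would be the whole kernel for $L_1$ or for $L_2$. That
kernel would have dimension 2, contrary to (L2). Hence $X=S^2\times S^2$. The
weak $su(2)$ has a nonzero centralizer among the Killing fields, so it rotates
just one sphere, which we call $L$.

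By (L3), the zero modes of one line bundle are weak multiplets of a single
dimension. For each color the quarks form one doublet and two singlets. So one
of $L_1,L_2$ has $(|m|,|n|)=(2,1)$ and the other has $(1,2)$. The same holds
for the leptons and $L_3,L_4$.

The quark doublet and singlets have conjugate colors in $\Gamma$, as do the
first two summands of (\ref{split}). Their zero modes therefore have the same
chirality. After relabelling and orienting the spheres, which at most
conjugates $Z$,
\[
L_1=L(2,1),\quad L_2=L(\epsilon,2\epsilon),\quad
L_3=L(\pm2,\pm1),\quad L_4=L(\pm1,\pm2),
\]
with $\epsilon=\pm1$ and the other four signs independent.

The four numbers $\pm2\pm1$ are distinct. So the relation in (\ref{split})
forces $L_3=L_1$ and $L_4=L_2$, and
\begin{equation}\label{two}
E=\bigl(4\otimes L(2,1)\bigr)\oplus\bigl(\bar4\otimes L(\epsilon,2\epsilon)\bigr).
\end{equation}
Conversely, for either sign this bundle has
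$Z=(4,2,1)\oplus(\bar4,1,2)$ under $SU(4)\times SU(2)_L\times SU(2)_R$, which
restricts to $\Gamma$. The Pati--Salam symmetry was not assumed; it follows
from (H1).

\subsection{The Higgs Coupling}

A Weyl spinor in eight dimensions splits into a left-handed spinor times
$S^+_X$ and a right-handed spinor times $S^-_X$. On the first summand, $C$ is
the product of the two invariant skew forms. On $S^2\times S^2$ the bundle
$S^+_X$ has components $(+,+)$ and $(-,-)$. The skew form pairs these with
each other, and neither with itself.

For $\epsilon=+1$, all zero modes lie in $(+,+)$ by (L3), and the bilinear
vanishes pointwise. For $\epsilon=-1$, the modes in $4$ lie in $(+,+)$ and
those in $\bar4$ lie in $(-,-)$, so it does not vanish. The $Spin(8)$ part of
the flux is half the difference of the two fluxes in (\ref{two}), times $J$.

\gap

{\bf Result A. Under (H1) and (H2), $X$ is a product of round spheres and}
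\begin{equation}\label{vac}
E=\bigl(4\otimes L(2,1)\bigr)\oplus\bigl(\bar4\otimes L(-1,-2)\bigr).
\end{equation}
{\bf The $Spin(8)$ flux is $\frac32J$ through each sphere.}

\section{The Pfaffian and Three Generations}

Keep the background of Result A, with arbitrary invariant fluxes for any
further $U(1)$ factors. Let the fermions now form an arbitrary representation
\[
R=\bigoplus_i R_i\otimes\C_{f_i}.
\]
Here $R_i$ is irreducible under $Spin(8)$, and $f_i$ is an abelian charge with
flux $(a_i,b_i)$. Charges are denoted by the same letters as their curvature
forms divided by $2\pi$.

Say that the {\it net number of generations} is $N$ if, under
$su(3)\oplus su(2)$, the spectrum $Z$ is $N$ copies of $\Gamma$ plus a
self-conjugate representation. Negative $N$ counts copies of $\bar\Gamma$.

\subsection{The Pfaffian Index}

The invariant quartic polynomials on $spin(8)$ are spanned by
\[
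\lambda^2,\qquad \sum x_j^4,\qquad \Pf=x_1x_2x_3x_4,
\qquad\text{where }\lambda=\sum x_j^2 .
\]
For a representation $W$, let $12\,s(W)$ be the coefficient of $\Pf$ in
$\tr_Wx^4$. The weights give $s(S^\pm)=\pm1$ and $s(V)=s(\Lambda^2V)=0$.

The function $s$ is additive. Traces of odd powers vanish and quadratic traces
are multiples of $\lambda$, so
\[
s(W\otimes W')=s(W)\dim W'+s(W')\dim W .
\]
The representation ring is generated by $V,\Lambda^2V,S^+,S^-$. Hence $s(W)$
is always an integer.

Take $h=(h_1,h_2,h_3,0)$ in the color algebra, with $\tr_3h^3\ne0$. From the
weights of the $4$,
\[
\tr_3h^3=\tr_4h^3=3h_1h_2h_3 .
\]
Differentiate $\tr_Wx^4$ at $h$ in the direction $J$. Only $\Pf$ is odd in
$x_4$, so $4\sum_w w(J)w(h)^3=24\,s(W)h_1h_2h_3$, the sum being over weights
with multiplicity. The weights are also symmetric under $w\mapsto-w$.
Therefore
\begin{equation}\label{sums}
\sum_w w(h)^3=0,\qquad \sum_w w(J)\,w(h)^3=2\,s(W)\tr_3h^3 .
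\end{equation}

\subsection{Counting Generations}

Let $t=\diag(e^{2\pi i/3},e^{-2\pi i/3})\in SU(2)_L$. Its trace in the
representation of dimension $m$ is
\[
\tau(m)=\frac{\sin(2\pi m/3)}{\sin(2\pi/3)} .
\]
As a function of $m\in\mathbf{Z}$, $\tau$ is odd, has period three, and
satisfies $\tau(m)\equiv m \pmod 3$.

We compute $\Theta=\tr_Z(t\,h^3)$ in two ways. Since $t$ is conjugate to
$t^{-1}$, a self-conjugate representation contributes zero. In $\Gamma$, each
of the three quark multiplets contributes $-\tr_3h^3$. Thus
\begin{equation}\label{theta1}
\Theta=-3N\tr_3h^3 .
\end{equation}

On the other hand, a weight $w$ of $R_i$ gives the line bundle $L(m,n)$ with
\[
m=a_i+\tfrac32w(J),\qquad n=b_i+\tfrac32w(J).
\]
By (L3) it contributes $\tau(m)\,n\,w(h)^3$ to $\Theta$, whatever the signs of
$m$ and $n$.

The roots take the values $0,\pm2$ on $J$. So $m$ is constant modulo three on
each $R_i$. Let $m_i$ be its value at one weight $w_i$, and put $s_i=s(R_i)$.
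Summing with (\ref{sums}) gives $\Theta=3\sum_is_i\tau(m_i)\tr_3h^3$.
Comparison with (\ref{theta1}) yields
\begin{equation}\label{N}
N=-\sum_is_i\,\tau(m_i)\equiv-\sum_is_im_i \pmod 3 .
\end{equation}

\subsection{The Anomaly}

The anomaly polynomial is the ten-form $I_{10}=[\hat A\,\ch R]_{10}$
\cite{AW}. Green--Schwarz cancellation requires
\[
I_{10}=\sum_\alpha P_\alpha P'_\alpha ,
\]
where the factors are invariant polynomials of positive degree in the
curvatures. One factor is the source in the Bianchi identity of a form field,
and the other is the source in its equation of motion. On a smooth background
without branes, both must be exact. We say that {\it the local anomalies
cancel on the background} if such an expression exists. This includes the case
$I_{10}=0$.

The part of $I_{10}$ containing the Pfaffian is
\[
\tfrac12\,\Pf\sum_is_if_i .
\]
The Pfaffian is a free generator of the ring of invariant polynomials, of form
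degree eight. It can occur in $P_\alpha P'_\alpha$ only when the degrees are
two and eight. So $\sum s_if_i$ is a combination of exact two-forms, and its
flux $\sum s_ia_i$ through the first sphere is zero.

The numbers $s_i$ and $w_i(J)$ are integers, and hence
\[
2\sum_is_im_i=3\sum_is_i\,w_i(J)\equiv0\pmod 3 .
\]
With (\ref{N}) this proves:

\gap

{\bf Result B. On the background of Result A, for any number of abelian
factors and any fermion representation, cancellation of the local anomalies
implies that the net number of generations is divisible by three.}

\section{$Spin^c(8)\times U(1)$ and Dimensional Reduction}

Take $K=Spin^c(8)\times U(1)$. The first factor is generated by $Spin(8)$ and
the phases of the complexified Clifford algebra. Let $c$ be its determinant
character, let $v$ be the basic character of the second factor, and put
$u=c+v$. For odd $k$, let $S^+_k$ be the half-spinor with charge $kc/2$.

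The Weyl fermions are
\begin{equation}\label{R}
R=\bigoplus_{k=1,1,1,-3}\bigl(S^+_k\oplus\C_{-ku}\oplus\C_{kv}\bigr).
\end{equation}

The bosons are the metric, the gauge field, two two-forms $B_u,B_v$, and three
scalars:
\[
\begin{array}{|c||c|c|}
\hline
\text{field}&\text{representation}&\text{role}\\
\hline\hline
\phi&\Lambda^2V\ \text{(real)}&Spin(8)\to U(4)\\
\Sigma&S^+_1\otimes\C_{u+v}&\text{Pati--Salam breaking}\\
\Phi&(\Lambda^0V\oplus\Lambda^2V)\otimes\C_{-c}&\text{electroweak Higgs}\\
\hline
\end{array}
\]

Let $\omega_L,\omega_R$ be the area forms of the spheres, each with integral
one. The background has $x_1=x_2=x_3=0$ and
\begin{equation}\label{flux}
x_4=3\omega_L+3\omega_R,\qquad u=\omega_L,\qquad v=\omega_R .
\end{equation}
The classes $x_4$ and $c=\omega_L-\omega_R$ agree modulo two, so this is a
$K$-bundle.

\subsection{Fermions and Anomalies}

The fermions see the following fluxes:
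\[
\begin{array}{|c|c||c|c|}
\hline
\text{field}&SU(4)&(m,n)&\text{zero modes}\\
\hline\hline
S^+_1&4&(2,1)&(4,2,1)\\
&\bar4&(-1,-2)&(\bar4,1,2)\\
\hline
S^+_{-3}&4&(0,3)&\text{none}\\
&\bar4&(-3,0)&\text{none}\\
\hline
\C_{-ku}&1&(-k,0)&\text{none}\\
\C_{kv}&1&(0,k)&\text{none}\\
\hline
\end{array}
\]
By (L3) the full kernel, and not only the index, is
\[
Z=3\,\bigl[(4,2,1)\oplus(\bar4,1,2)\bigr].
\]

For the four values of $k$ in (\ref{R}),
\[
\sum k=0,\qquad\sum k^3=-24,\qquad\sum k^5=-240 .
\]
So the odd part of $\sum_ke^{k\xi}$ is $-4\xi^3-2\xi^5+\cdots$. There is no
linear term, so the eight-form parts of $\hat A$ and $\ch S^+$ drop out. Using
$\hat A=1-p_1/24+\cdots$ and $\ch S^+=8+\lambda+\cdots$, and setting $\xi$
equal to $c/2$, $-u$ and $v$ in turn,
\begin{equation}\label{I}
I_{10}=-c^3q+\frac{p_1}{6}\,(c^3-u^3+v^3)+2u^5-2v^5,
\qquad q=\frac{\lambda+c^2}{2}.
\end{equation}

Since $c=u-v$,
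\[
c^3=u^2(u-3v)+v^2(3u-v),\qquad c^3-u^3+v^3=-3u^2v+3uv^2 .
\]
Therefore $I_{10}=u^2Y_u+v^2Y_v$, with
\begin{align*}
Y_u&=-(u-3v)\,q-\tfrac12p_1v+2u^3,\\
Y_v&=-(3u-v)\,q+\tfrac12p_1u-2v^3 .
\end{align*}
Both are integral classes. Indeed $p_1/2$ is integral for a spin bundle, and
$q$ is this class for the sum of $V$ and the determinant line.

The anomaly is cancelled by field strengths with
\[
dH_u=u^2,\qquad dH_v=v^2,
\]
and the coupling $2\pi\int(B_u\wedge Y_u+B_v\wedge Y_v)$, taken with the
appropriate sign \cite{GS,Sag}. On the background (\ref{flux}), $u^2$ and
$v^2$ vanish pointwise, and so do the six-forms $Y_u$ and $Y_v$. No branes are
needed.

As a check, add four-dimensional curvatures $c'$ and $\lambda'$, the latter in
$su(4)$, and integrate (\ref{I}) over $X$. Since $\int_Xc^2=-2$, the terms
$c'\lambda'$ and $c'p_1$ have coefficients $3$ and $-1$. These are the mixed
anomalies of the 48 fermions in $Z$, each of charge $c'/2$.

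\gap

Two remarks show that Result B is sharp. Copies of (\ref{R}) give every
positive multiple of three. Also, (H2) cannot be dropped. The same fermions,
with $x_4=\omega_L-\omega_R$, $u=-\omega_L$ and $v=\omega_R$, again have
cancelled anomalies. There only $S^+_{-3}$ has zero modes, and it gives the
bundle (\ref{two}) with $\epsilon=+1$, hence one generation.

\subsection{Gravity}

The gravitational and Yang--Mills terms of the Lagrangian are
\[
\frac{\mathcal{R}-2\Lambda}{2\kappa^2}-\frac14\langle F_{MN},F^{MN}\rangle .
\]
The invariant inner product restricts to the Cartan subalgebra as
$\sum x_j^2/g_1^2+(u^2+v^2)/g_2^2$. The other fields have their usual kinetic
terms. The potential of $\phi$ is a positive multiple of
$\tr_{S^+}(\phi^2-\sigma^2)^2$, with $\sigma>0$. The potentials of $\Sigma$
and $\Phi$ vanish at the origin.

Take Minkowski space times two spheres of radius $r$, with the flux
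(\ref{flux}) and
\[
\phi=\sigma J,\qquad \Sigma=\Phi=0,\qquad H_u=H_v=0 .
\]
The fields $F$ and $\phi$ are parallel, and $\phi$ is at a zero of its
potential. In the first variation of the Green--Schwarz term, each variation
multiplies a background form of degree six or seven. Such forms vanish,
because the background forms come from $X$. Thus the gauge, scalar and
two-form equations hold, and only $F$ contributes to the stress tensor.

The flux vectors of the two spheres are $(x_4,u,v)=(3,1,0)$ and $(3,0,1)$.
They have the same squared length
\[
\nu^2=\frac{9}{g_1^2}+\frac1{g_2^2},
\]
so the squared magnetic field on each sphere is $\nu^2/4r^4$. With
$\mathcal{R}=4/r^2$, the Minkowski and internal components of Einstein's
equation are
\[
\Lambda-\frac2{r^2}=-\frac{\kappa^2\nu^2}{4r^4},\qquad
\Lambda-\frac1{r^2}=0 ,
\]
and the mixed components vanish. The solution is
\begin{equation}\label{radius}
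r^2=\frac{\kappa^2\nu^2}{4},\qquad \Lambda=\frac1{r^2}.
\end{equation}
As in \cite{RSS}, this requires one tuning of $\Lambda$.

Replacing the Minkowski metric by a general four-dimensional metric gives the
Einstein--Hilbert action, with $\kappa_4^2=\kappa^2/(4\pi r^2)^2$ and no
cosmological term. For unequal radii the energy density is
\[
\frac1{2\kappa^2r^2}\left[\Bigl(1-\frac{r^2}{r_L^2}\Bigr)^2
+\Bigl(1-\frac{r^2}{r_R^2}\Bigr)^2\right],
\]
so both radii are massive.

\gap

Non-abelian monopole backgrounds often have tachyons in the gauge field. Here
the $Spin(8)$ curvature is self-dual, so it minimizes the Yang--Mills energy
at fixed metric. The kinetic and potential energies of $\phi$ are also at
their minimum, zero. Fluctuations charged under $SU(4)$ do not mix linearly
with the metric or the two-forms. Hence none of them, in the gauge field or in
$\phi$, is tachyonic.

None is a massless scalar either. In a null direction the variation of $\phi$
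must anticommute with $J$, and can then be gauged away. The kinetic term of
$\phi$ next forces the variation of the connection into $u(4)$. There it is an
ordinary closed one-form, and is pure gauge because $H^1(X)=0$.

\gap

The symmetry algebra of the background is
\[
su(4)\oplus su(2)_L\oplus su(2)_R\oplus u(1)^3 .
\]
The three abelian gauge bosons become massive by the mechanism of \cite{W2}.
Write primes for four-dimensional fields. The Bianchi identities give
\[
H_u\supset(db_u+2A'_u)\wedge\omega_L,\qquad
H_v\supset(db_v+2A'_v)\wedge\omega_R ,
\]
with axions $b_u,b_v$. These are St\"uckelberg terms for $A'_u$ and $A'_v$.
Next, the term of $\int_XY_u$ linear in $x'_4$ is
\[
-3x'_4\int_X(\omega_L-3\omega_R)(\omega_L+\omega_R)=6x'_4 .
\]
So $B'_u$ has a $B\wedge F$ coupling to a third, independent, combination. A
semisimple algebra cannot act by shifts of axions, so the other gauge bosons
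stay massless.

\subsection{$SU(3)\times SU(2)\times U(1)$ plus Higgs}

By (L4), the lowest eigenvalue on $L(m,n)$ is $(|m|+|n|)/2r^2$, in the
representation of dimensions $(|m|+1,|n|+1)$. For the two charged scalars this
gives
\[
\begin{array}{|c|c||c|c|c|}
\hline
\text{field}&SU(4)&(m,n)&\text{lowest modes}&r^2\times\text{eigenvalue}\\
\hline\hline
\Sigma&\bar4&(0,-1)&(\bar4,1,2)&1/2\\
&4&(3,2)&(4,4,3)&5/2\\
\hline
\Phi&1\oplus1\oplus15&(-1,1)&(1\oplus1\oplus15,2,2)&1\\
&6&(2,4)&(6,3,5)&3\\
&6&(-4,-2)&(6,5,3)&3\\
\hline
\end{array}
\]
The excited levels in the first and third rows begin at $7/2$ and $4$. Choose
the bulk masses squared near $-1/2r^2$ and $-1/r^2$. Then only the lowest
modes in those two rows are light.

\gap

Let $z$ and $\zeta$ be unit vectors in $\C^2$ representing points of the two
spheres. The light mode of $\Sigma$ is $M\bar\zeta$, with $M$ a $4\times2$
matrix. Put $\rho=M^\dagger M$.

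The average of $|M\bar\zeta|^4$ over the sphere is
$\frac13[(\tr\rho)^2-\det\rho]$. The internal part of the local invariant
$|\Sigma\wedge D\Sigma|^2$ is a positive constant times $\det\rho$. With these
two quartic couplings, the potential on the light mode is
\[
-\mu^2\tr\rho+\alpha_1(\tr\rho)^2+\alpha_2\det\rho ,
\]
and $\mu^2,\alpha_1,\alpha_2$ can be chosen independently. Take all three
positive, with $\mu r$ small. The minima are then the matrices of rank one
with $\tr\rho=\mu^2/2\alpha_1$. They form a single orbit.

The stabilizer of one of them consists of the triples
\[
\bigl(\diag(A,\det A^{-1}),\ A',\ \diag(\det A^{-1},\det A)\bigr),
\qquad A\in U(3),\ A'\in SU(2).
\]
The element $A=-1$, $A'=-1$ acts trivially on all the light fields. The
quotient by it is
\[
(SU(3)\times SU(2)\times U(1))/\mathbf{Z}_6 .
\]
Its hypercharge $y$ is $\diag(1,1,1,-3)$ in $su(4)$ plus $\diag(-3,3)$ in
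$su(2)_R$. Under it $Z=3\Gamma$, and each $(1,2,2)$ becomes the Higgs doublets
$(1,2)_3\oplus(1,2)_{-3}$.

\gap

Finally, let $\psi_1,\psi_2,\psi_3$ be the three fields $S^+_1$. The parts
$\Phi_0$ and $\Phi_2$ of $\Phi$ are a symmetric and an antisymmetric form on
$S^+_1$. The matrix $C$ is symmetric and the fermions anticommute. So the
Yukawa couplings are
\[
\sum_{i,j}\eta_{ij}\,\Phi_2(\psi_i^TC\psi_j)
+\eta'_{ij}\,\Phi_0(\psi_i^TC\psi_j)+\text{h.c.},
\]
with $\eta$ symmetric and $\eta'$ antisymmetric.

For the measure of total mass one, the normalized modes of $(4,2,1)$, of
$(\bar4,1,2)$ and of $\Phi$ are $\sqrt2\,z_a$, $\sqrt2\,\bar\zeta_b$ and
$2\,\bar z_{a'}\zeta_{b'}$. The average of $z_a\bar z_{a'}$ is
$\frac12\delta_{aa'}$, and likewise for $\zeta$. The overlap of the three modes
is therefore $\delta_{aa'}\delta_{bb'}$.

Up to normalization, the four-dimensional coupling of $(4,2,1)_i$ to
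$(\bar4,1,2)_j$ is thus
\[
\eta_{ij}\,(h_1+h_{15})+\eta'_{ij}\,h_0 .
\]
Here $h_1$ and $h_{15}$ are the $(1,2,2)$ and $(15,2,2)$ of $\Phi_2$, and
$h_0$ is the $(1,2,2)$ of $\Phi_0$. If $\eta$ is invertible, generic
electrically neutral Higgs values give a Dirac mass to every quark and lepton.

\gap

The scope of these statements is as follows. The theory is an effective field
theory, and gravity is present from the start; it is not extracted from
$Spin(8)$ as proposed in \cite{Smith}. The solution (\ref{radius}) is exact,
but the last stage of symmetry breaking is derived from the tree-level
potential of the light mode. The scalar masses are tuned, and no fermion mass
is predicted. I have not examined global anomalies in eight dimensions, or the
stability of the $SU(4)$-singlet gravitational, abelian and two-form modes
other than the radii. Result A assumes homogeneity and simple connectivity,
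and Result B does not exclude six or more generations.

\gap

{\bf Result C. The $Spin^c(8)\times U(1)$ theory with fermions (\ref{R}) has
its local anomalies cancelled, and has the exact Minkowski solution
(\ref{flux}), (\ref{radius}). This solution gives Einstein gravity, the
Pati--Salam gauge bosons, and exactly three generations of massless fermions,
the least positive number allowed by Result B. For the couplings above, its
light scalars break the gauge group at tree level to
$(SU(3)\times SU(2)\times U(1))/\mathbf{Z}_6$, and supply Higgs doublets that
couple to all three generations.}

\end{document}
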